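\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\loc}{\mathrm{loc}}

\title[Level sets and local dimension of Lagrange spectra]{Level sets and local dimension of dynamical Lagrange spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a horseshoe of a surface diffeomorphism and let $k_f$ be the Lagrange value associated to a function $f$, defined on the unstable Cantor set. For every $C^1$ diffeomorphism and every continuous $f$ we give a formula for the Hausdorff dimension of each level set $k_f^{-1}(t)$. It equals the dimension of $k_f^{-1}(-\infty,t]$ wherever the latter is not locally constant. For generic $C^2$ diffeomorphisms there is no other point where the two dimensions are equal and positive. For every conservative $C^2$ horseshoe, of any dimension, and for an explicit open and dense set of functions $f$, we prove that the local dimension of the Lagrange spectrum at each of its points $t$ is $\min\{1,2HD(k_f^{-1}(t))\}$. We also give the dissipative version of this identity and show that it holds at every point of the classical Lagrange spectrum.
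\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical spectra}
The best constant of Diophantine approximation of an irrational number $\alpha=[a_0;a_1,a_2,\dots]$ is
$$k(\alpha)=\limsup_{q\to\infty}\frac{1}{q\,\mathrm{dist}(q\alpha,\Z)}=\limsup_{n\to\infty}\big([a_n;a_{n-1},\dots,a_1]+[0;a_{n+1},a_{n+2},\dots]\big),$$
the second expression being Perron's. The finite values of $k$ form the \emph{classical Lagrange spectrum} $\cL$. We write $HD$ for Hausdorff dimension, with $HD(\emptyset)=0$, and set
$$D(t)=HD(k^{-1}(-\infty,t]),\qquad L(t)=HD(\cL\cap(-\infty,t)),$$
$$L^{\loc}(t)=\lim_{\epsilon\to0^+}HD(\cL\cap(t-\epsilon,t+\epsilon)).$$
Moreira proved in \cite{M1} that $D$ is continuous and that
\begin{equation}\label{moreira}
L(t)=\min\{1,2D(t)\}.
\end{equation}
He asked whether $L^{\loc}$ is non-decreasing on the derived set $\cL'$.

We say that dimension \emph{concentrates} at $t$ if $HD(k^{-1}(t))=D(t)$. Moreira and Villamil \cite{MV} proved concentration on the closure of the interior of $\cL$. Erazo, Jeffreys and Moreira \cite{EJM} proved concentration, and also $L^{\loc}=L$, at the points of $\cL'$ lying in an explicit list of intervals.

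\subsection{Dynamical spectra}
Let $\varphi$ be a diffeomorphism of a compact Riemannian surface $S$ and let $\Lambda$ be a mixing horseshoe of $\varphi$. A Markov partition into small disjoint rectangles identifies $\Lambda$ with a subshift of finite type, and we write its points as sequences $x=(x_i)_{i\in\Z}$. Projecting each rectangle along stable leaves gives a map $\pi^u$ from $\Lambda$ onto the unstable Cantor set $K^u$. The point $\pi^u(x)$ records the future $(x_i)_{i\geq0}$. The map $\pi^s:\Lambda\to K^s$ is defined symmetrically.

For a continuous function $f:S\to\R$, put
$$k_f(\pi^u(x))=\limsup_{n\to\infty}f(\varphi^n(x)),\qquad \cL_f=k_f(K^u).$$
The set $\cL_f$ is the \emph{dynamical Lagrange spectrum}. The functions $D_f$, $L_f$, $L_f^{\loc}$ and the notion of concentration are defined as above, with $k_f$ and $\cL_f$ in place of $k$ and $\cL$. Let $e^u,e^s$ be continuous unit vector fields on $\Lambda$ spanning $E^u,E^s$. For differentiable $f$ we write $f_u=Df(e^u)$ and $f_s=Df(e^s)$, and we denote by $\mathcal R^r$ the set of $C^r$ functions with $f_uf_s\neq0$ on $\Lambda$.

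Cerqueira, Matheus and Moreira \cite{CMM} obtained the analogue of \eqref{moreira} for generic conservative horseshoes of dimension less than one. Lima, Moreira and Villamil \cite{LMV} removed the restriction on the dimension, for residual sets of diffeomorphisms and of functions.

Our starting point is the work of Villamil \cite{V}. For $\varphi$ conservative of class $C^2$ and $f\in\mathcal R^2$, his main theorem splits $\{t\in\cL_f:D_f(t)>0\}$ into three sets:
\begin{itemize}
\item the set $\mathcal J$ of the points $\eta^-=\min\{t:D_f(t)=\eta\}$, where dimension concentrates;
\item a countable set $\mathcal F$, where concentration is left undecided;
\item a set $\tilde{\mathcal J}$, where dimension does not concentrate.
\end{itemize}
If in addition $\varphi$ is generic and $HD(\Lambda)<1$, he proves that $L^{\loc}_f=L_f$ on $\mathcal J$ and $L^{\loc}_f<L_f$ on $\tilde{\mathcal J}$. He obtains the same results for the classical spectrum. He also raises the question of concentration at the points $\eta^+=\max\{t:D_f(t)=\eta\}$.

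Here we determine $HD(k_f^{-1}(t))$ and $L_f^{\loc}(t)$ at every point of the spectrum. We do not assume that $\varphi$ is conservative or generic, and the horseshoe may have any dimension.

\subsection{Statement of the main theorems}
For a nonempty compact invariant set $X\subset\Lambda$, let
$$d^u(X)=HD(\pi^u(X)),\qquad d^s(X)=HD(\pi^s(X)).$$
Such a set is \emph{chain transitive} if, for every $\epsilon>0$, any two of its points are joined by an $\epsilon$-pseudo-orbit contained in it. Let $\cC_t$ be the family of chain transitive sets $C\subset\Lambda$ with $\max_Cf=t$.

\begin{theorem}\label{T1}
Let $\varphi$ be of class $C^1$ and let $f$ be continuous. Then $t\in\cL_f$ if and only if $\cC_t\neq\emptyset$, and in that case
\begin{equation}\label{level}
HD(k_f^{-1}(t))=\max_{C\in\cC_t}d^u(C).
\end{equation}
Moreover:
\begin{itemize}
\item the function $t\mapsto HD(k_f^{-1}(t))$ is upper semicontinuous on $\R$;
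\item $HD(k_f^{-1}(T))=\sup_{t\in T}HD(k_f^{-1}(t))$ for every nonempty set $T\subset\R$, and the supremum is attained if $T$ is closed;
\item if $D_f$ is not constant on any neighbourhood of $t$, then $t\in\cL_f$ and $HD(k_f^{-1}(t))=D_f(t)$.
\end{itemize}
\end{theorem}

The last item has a converse. A \emph{plateau} is a maximal open interval on which $D_f$ is constant, and a \emph{subhorseshoe} is a transitive subshift of finite type contained in $\Lambda$. Let $\mathcal U$ be a neighbourhood of a $C^2$ diffeomorphism on which its horseshoe has a continuation. We may take $\mathcal U$ in $\mathrm{Diff}^2(S)$ or in the space of $C^2$ diffeomorphisms preserving a smooth area form.

\begin{theorem}\label{T2}
Let $\varphi$ be of class $C^2$, let $f$ be continuous, and let $P$ be a plateau on which $D_f=\eta>0$. The points of $P$ where dimension concentrates can accumulate only at the right endpoint of $P$. There are no such points unless $\Lambda$ contains disjoint subhorseshoes $X,X'$ with $d^u(X)=d^u(X')=\eta$.

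There is a residual set $\mathcal U^*\subset\mathcal U$ such that, for every $\varphi\in\mathcal U^*$, every continuous $f$ and every $t$ with $D_f(t)>0$,
$$HD(k_f^{-1}(t))=D_f(t)\iff t\text{ belongs to no plateau of }D_f.$$
\end{theorem}

In the setting of \cite{V} it follows that dimension concentrates on all of $\mathcal F$, and in particular at the points $\eta^+$. The main theorem of \cite{V} also extends to dissipative horseshoes and to all $C^2$ functions without critical points on $\Lambda$; see Remark \ref{compare}.

The local dimension requires a nondegeneracy condition on $f$. If $\varphi$ is $C^2$, then $e^u$ and $e^s$ extend to $C^1$ vector fields near $\Lambda$ \cite[Appendix 1]{PT}. Put
$$\chi^u=\log\|D\varphi\,e^u\|,\qquad\chi^s=-\log\|D\varphi\,e^s\|,\qquad\chi=\chi^u+\chi^s.$$
Define a continuous $1$-form $\vartheta$ at the points of $\Lambda$ by
$$\vartheta(v)=\sum_{n\geq1}d\chi(D\varphi^{-n}v)\ \ (v\in E^u),\qquad\vartheta(v)=-\sum_{n\geq0}d\chi(D\varphi^{n}v)\ \ (v\in E^s),$$
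and for $f$ of class $C^2$ set
\begin{equation}\label{Omega}
\Omega_f=f_u\,df_s-f_s\,df_u-f_uf_s\,\vartheta .
\end{equation}
For an affine horseshoe $\vartheta=0$, and $\Omega_f\neq0$ means that the direction of $\nabla f$ has nonzero derivative.

\begin{theorem}\label{T3}
Let $\varphi$ be of class $C^2$. Assume one of the following:
\begin{itemize}
\item[(a)] $f$ is $C^2$ and $\Omega_f$ has no zero on $\Lambda$;
\item[(b)] $f$ belongs to a certain residual subset of $C^r(S,\R)$, where $1\leq r\leq\infty$;
\item[(c)] $\varphi\in\mathcal U^*$ and $f\in\mathcal R^1$.
\end{itemize}
Then, for every $t\in\cL_f$,
\begin{equation}\label{local}
L^{\loc}_f(t)=\min\Big\{1,\ \max_{C\in\cC_t}\big(d^s(C)+d^u(C)\big)\Big\}.
\end{equation}
If $\varphi$ is conservative, this reads
\begin{equation}\label{localcons}
L^{\loc}_f(t)=\min\{1,\,2HD(k_f^{-1}(t))\}.
\end{equation}
The functions satisfying \textup{(a)} form an open and dense subset of $C^2(S,\R)$. If $\varphi$ is conservative and $C^3$, they form an open and dense subset of $C^r(S,\R)$ for every $2\leq r\leq\infty$.
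\end{theorem}

By Theorem \ref{T1} and countable stability, \eqref{localcons} gives
$$HD(\cL_f\cap T)=\min\{1,2HD(k_f^{-1}(T))\}\quad\text{for every open }T\subset\R .$$
The formulas of \cite{CMM,LMV} for the Lagrange spectrum correspond to half-lines $T$. Case (c) contains the result of \cite{V} on local dimension. Some hypothesis is necessary, since \eqref{localcons} can fail for a linear function on an affine horseshoe (Section \ref{examples}).

In Section \ref{classical} we prove \eqref{localcons} at every point of the classical spectrum. This turns Moreira's monotonicity question into a question about level sets. We do not settle that question.

\section{Preliminaries}

\subsection{Regular Cantor sets and projections}
A \emph{Cantor system} on a compact interval $I$ is a finite family of at least two $C^{1+\alpha}$ embeddings $I\to I$ with disjoint images, such that the derivatives of their $n$-fold compositions are exponentially small in $n$. We use two standard facts \cite[Chapter 4]{PT}. First, \emph{bounded distortion}: the functions $\log|g'|$, where $g$ is any composition, have uniformly bounded $\alpha$-H\"older seminorms. Second, the attractor carries an Ahlfors regular probability measure whose exponent is its Hausdorff dimension. Recall that $m$ is Ahlfors $(\sigma,A)$-regular if
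$$A^{-1}r^\sigma\leq m(B(p,r))\leq Ar^\sigma\quad\text{for }p\in\operatorname{supp}m,\ 0<r\leq\operatorname{diam}(\operatorname{supp}m).$$

The following is Orponen's projection theorem \cite[Theorem 1.3]{Or}.

\begin{theorem}\label{orponen}
Given $A>0$, $\sigma,\tau\in(0,1]$ and $0\leq\sigma'<\sigma$, there are $\kappa,\delta_0>0$ such that the following holds for $0<\delta\leq\delta_0$. Let $\nu$ be a probability measure on the unit circle with $\nu(B(\theta,r))\leq Ar^\tau$ for all $\theta$ and $r$, and let $m$ be an Ahlfors $(\sigma,A)$-regular measure on $\R^2$. Then there is $\theta\in\operatorname{supp}\nu$ such that, for every Borel subset $B$ of the unit ball with $m(B)\geq\delta^\kappa$, the set $\{\theta\cdot p:p\in B\}$ has $\delta$-covering number at least $\delta^{-\sigma'}$.
\end{theorem}

This theorem is needed only for case (a) of Theorem \ref{T3}; see Remarks \ref{kaufman} and \ref{mobius}.

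\subsection{Unstable dimension}
We write $S_n$ for Birkhoff sums. Let $\varphi$ be $C^1$. If the futures of $x,x'\in\Lambda$ first differ at the index $n\geq1$, then
\begin{equation}\label{metric}
\log|\pi^u(x)-\pi^u(x')|=-S_n\chi^u(x)+o(n),
\end{equation}
uniformly in $x,x'$. Indeed, the $n$-th iterate of the unstable arc joining the two points has length comparable to one, its $i$-th iterate is exponentially short in $n-i$, and $D\varphi$ is uniformly continuous. By hyperbolicity, $S_n\chi^u$ is comparable to $n$ for large $n$.

We give the nonempty compact invariant subsets of $\Lambda$ the Hausdorff topology. The next lemma is a standard form of Bowen's formula.

\begin{lemma}\label{bowen}
For every nonempty compact invariant set $X$,
$$d^u(X)=\max_\mu\frac{h_\mu(\varphi)}{\int\chi^u\,d\mu},$$
where $\mu$ ranges over the invariant probabilities on $X$. The maximum is attained by an ergodic measure, and $d^u$ is upper semicontinuous. If $\varphi$ is $C^2$, $X$ is a subhorseshoe and $C\subsetneq X$ is nonempty, compact and invariant, then $d^u(C)<d^u(X)$. The same statements hold for $d^s$, and $d^s=d^u$ if $\varphi$ is conservative.
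\end{lemma}

\begin{proof}
Entropy is upper semicontinuous on a subshift. Hence the maximum $\sigma$ exists and depends upper semicontinuously on $X$. By ergodic decomposition it is attained by an ergodic $\mu$.

By \eqref{metric} and the theorems of Birkhoff and Shannon--McMillan--Breiman, $\pi^u_*\mu$ has lower local dimension at least $\sigma$ almost everywhere. So $d^u(X)\geq\sigma$. For $\sigma'>\sigma$ the pressure of $-\sigma'\chi^u$ on $X$ is negative, by the variational principle. Covering $\pi^u(X)$ by cylinders of length $n$ then gives $d^u(X)\leq\sigma'$.

If $\varphi$ is $C^2$ and $X$ is a subhorseshoe, a maximizing measure is an equilibrium state of the H\"older potential $-\sigma\chi^u$. It therefore has full support \cite{Bo}, which gives the strict inequality. Finally, if $\varphi$ preserves area, then $\int\chi^u\,d\mu=\int\chi^s\,d\mu$ for all invariant $\mu$.
\end{proof}

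\subsection{Chain transitive sets and subhorseshoes}\label{chains}
For a nonempty compact invariant set $X$ and $n\geq1$, let $G_n(X)$ be the following directed graph. Its vertices are the words of length $n$ occurring in $X$. Its edges are the words of length $n+1$ occurring in $X$, each joining its prefix to its suffix. Let $X^{(n)}\subset\Lambda$ be the set of bi-infinite paths in $G_n(X)$. Then $X\subset X^{(n)}$, and $X^{(n)}\to X$ uniformly in $X$. For each $n$ there are only finitely many sets of the form $X^{(n)}$.

A set $C$ is chain transitive precisely when all the graphs $G_n(C)$ are strongly connected. In that case each $C^{(n)}$ is a subhorseshoe. Convergence $X_i\to X$ means that, for each $n$, $G_n(X_i)=G_n(X)$ for large $i$. Consequently \emph{the family $\cC$ of chain transitive sets is compact}. The map $C\mapsto\max_Cf$ is continuous on it.

The words of the limit set $\omega(x)$ are those occurring infinitely often in the future of $x$. So, for each $n$, some tail of $x$ is a path in $G_n(\omega(x))$ that uses every edge infinitely often. Hence
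\begin{equation}\label{omega}
\omega(x)\in\cC\qquad\text{and}\qquad k_f(\pi^u(x))=\max_{\omega(x)}f .
\end{equation}

\section{Proof of the main theorems}
For Theorems \ref{T1} and \ref{T2}, the compactness of $\cC$ takes the place of the connection arguments of \cite{V}. For Theorem \ref{T3}, we first prove a dimension formula for images of products of Cantor sets that covers the resonant case. We then apply it near the maximum of $f$ on a subhorseshoe.

\subsection{Dimension of the level sets}
It is known that every chain transitive subset of a subshift of finite type is an $\omega$-limit set; see \cite{BGOR}. We need this fact with control of the dimension. The method of sparse insertions is that of \cite{M1,MV,V}. Here the inserted words are closed paths in the graphs of $C$ itself.

\begin{proposition}\label{insert}
For every $C\in\cC$, the set $\{\pi^u(x):\omega(x)=C\}$ is nonempty and has dimension at least $d^u(C)$.
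\end{proposition}

\begin{proof}
For each vertex $v$ of $G_n(C)$, fix a closed path $\gamma_n(v)$ based at $v$ that uses every edge. Let $\ell_n$ bound the lengths of these paths. Choose integers $0=N_0<N_1<\cdots$ with
$$N_n-N_{n-1}>n,\qquad n+\ell_1+\dots+\ell_n\leq N_n/n .$$
Let $\xi=(x_0,x_1,\dots)$ be the future of a point of $C$. Form $\Theta(\xi)$ by inserting after $x_{N_n}$, for each $n\geq1$, the letters read along $\gamma_n(x_{N_n-n+1}\dots x_{N_n})$.

After the $n$-th insertion the last $n$ letters are the same as before it. Therefore every word of length $n+1$ of $\Theta(\xi)$ that ends in the $n$-th insertion, or between it and the next one, occurs in $C$. So $\Theta(\xi)$ is admissible, and its words of any fixed length eventually occur in $C$. Also, every word of $C$ occurs in it infinitely often. Thus its limit set is $C$.

Suppose that $\xi$ and $\xi'$ first differ at the index $m$, with $N_n<m\leq N_{n+1}$. They receive the same first $n$ insertions, of total length $\ell=o(m)$. So $\Theta(\xi)$ and $\Theta(\xi')$ first differ at $m+\ell$. Since $n=o(m)$ and $\chi^u$ is uniformly continuous, the corresponding Birkhoff sums differ by $o(m)$. By \eqref{metric},
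$$\log|\Theta(\xi)-\Theta(\xi')|=(1+o(1))\log|\xi-\xi'|$$
uniformly as $m\to\infty$. Hence $\Theta$ is injective and its inverse is H\"older with every exponent less than one. This proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{omega} and Proposition \ref{insert}, $\cL_f=\{\max_Cf:C\in\cC\}$. In particular $\cL_f$ is compact. Let $T$ be a closed set meeting $\cL_f$, and let $\cC_T$ be the compact family $\bigcup_{t\in T}\cC_t$. We claim that
\begin{equation}\label{closed}
HD(k_f^{-1}(T))=\max_{C\in\cC_T}d^u(C).
\end{equation}
The maximum exists by Lemma \ref{bowen}, and Proposition \ref{insert} gives the inequality $\geq$.

For the converse, fix $n$. Every point of $k_f^{-1}(T)$ has a tail in one of the finitely many sets $\pi^u(C^{(n)})$ with $C\in\cC_T$. By \eqref{metric}, adding a fixed initial word does not change dimension. Countable stability therefore gives $C_n\in\cC_T$ with
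$$HD(k_f^{-1}(T))\leq d^u(C_n^{(n)}).$$
Along a subsequence $C_n\to C\in\cC_T$, and then also $C_n^{(n)}\to C$. Upper semicontinuity of $d^u$ proves \eqref{closed}.

This gives \eqref{level}, and the second item for closed sets. The first item follows from \eqref{level}, the compactness of $\cC$ and Lemma \ref{bowen}. For an arbitrary $T$, let $\eta$ be the supremum in the second item. The set $\{t:HD(k_f^{-1}(t))<\eta+\epsilon\}$ contains $T$ and is open, so it is a countable union of closed sets. Hence $HD(k_f^{-1}(T))\leq\eta+\epsilon$ for every $\epsilon>0$.

Finally, suppose that $D_f$ is not constant near $t$. For each $n$ choose $t_n\leq t+1/n$ with $HD(k_f^{-1}(t_n))=D_f(t+1/n)$. This number exceeds $D_f(t-1/n)$, so $t_n\in\cL_f$ and $t_n>t-1/n$. Thus $t_n\to t$ and $t\in\cL_f$. The first item gives $HD(k_f^{-1}(t))\geq D_f(t)$, and the opposite inequality is trivial.
\end{proof}

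\subsection{Plateaus}
We begin by constructing $\mathcal U^*$.

\begin{lemma}\label{generic}
There is a residual set $\mathcal U^*\subset\mathcal U$ on which both of the following hold:
\begin{itemize}
\item disjoint infinite subhorseshoes have different values of $d^u$;
\item the unstable Lyapunov exponents of any two distinct periodic orbits of $\Lambda$ have irrational ratio.
\end{itemize}
\end{lemma}

\begin{proof}
There are countably many conditions: one for each pair of subhorseshoes, and one for each pair of orbits and each rational number. They are open, because $\chi^u$, as a function on the symbolic space, varies continuously with $\varphi$ in the uniform norm.

For density, let $X,X'$ be disjoint subhorseshoes, possibly periodic. Cover $X$ by the interiors of finitely many disjoint closed discs of diameter at most $\theta$ that miss $X'$. In each disc take area-preserving coordinates centred at a point of $X$, with axes tangent to $E^u$ and $E^s$. By cutting off Hamiltonians we obtain an area-preserving flow $V^\tau$ that is trivial near $X'$ and is generated by $(x,-y)$ in each disc. Put $\varphi_\tau=\varphi\circ V^\tau$.

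For small $\tau>0$ the set $X'$ and its derivative cocycle are unchanged. By shadowing, the points of $X$ move by $O(\theta\tau)$. In the frames $(e^u,e^s)$, the derivative cocycle over $X$ is thus multiplied by $\operatorname{diag}(e^\tau,e^{-\tau})+O(\theta\tau)$, with constants independent of $\theta$. A cone of width $O(\theta\tau)$ around $e^u$ is invariant, so the unstable exponent of every invariant measure on $X$ increases by $\tau(1+O(\theta))$. For small $\theta$ this is at least $\tau/2$. If $X$ is infinite, $d^u(X)$ strictly decreases, by Lemma \ref{bowen}. Hence each condition is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $t_0$ be the left endpoint of $P$. By \eqref{closed} and semicontinuity, $D_f$ is right continuous, so $D_f(t_0)=\eta$. Fix $t_1<t_2$ in $P$. Take $n$ so large that
$$\max_{X^{(n)}}f\leq\max_Xf+t_2-t_1$$
for all $X$. If $C\in\cC$ satisfies $\max_Cf\leq t_1$ and $d^u(C)=\eta$, then $d^u(C^{(n)})\leq D_f(t_2)=\eta$. The strict inequality in Lemma \ref{bowen} forces $C=C^{(n)}$. So there are only finitely many such $C$, and all of them are subhorseshoes. By \eqref{level}, dimension concentrates at only finitely many points of $(t_0,t_1]$.

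Let $t$ be one of these points. Choose $X\in\cC_t$ with $d^u(X)=\eta$. By \eqref{closed} there is $X'\in\cC$ with $\max_{X'}f\leq t_0$ and $d^u(X')=\eta$. Both are subhorseshoes. If they intersected, $X\cup X'$ would be chain transitive, with maximum $t$ and $d^u=\eta$, hence a subhorseshoe. It would properly contain $X'$, contradicting Lemma \ref{bowen}. So $X$ and $X'$ are disjoint.

The last assertion now follows from Lemma \ref{generic} and Theorem \ref{T1}.
\end{proof}

\begin{remark}\label{compare}
Let $\Lambda_t$ be the set of points of $\Lambda$ whose orbits stay in $\{f\leq t\}$. Supports of ergodic measures are chain transitive, so \eqref{closed} gives $D_f(t)=HD(\pi^u(\Lambda_t))$. By \cite[Theorem 1]{LMV}, this function is continuous whenever $\varphi$ and $f$ are $C^2$ and $f$ has no critical point on $\Lambda$.

In that case $\eta^-$ is defined for all $\eta\in(0,HD(K^u)]$. It is the increasing limit of the points $\eta_1^-$ as $\eta_1\uparrow\eta$, so it lies in $\cL_f'$. Dimension concentrates at all these points. Any other point of concentration with $D_f>0$ lies in a plateau or is its right endpoint, and there are countably many such points by Theorem \ref{T2}. This is the conclusion of \cite[Theorem 1.1]{V}, without conservativity and without the condition $f\in\mathcal R^2$.

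By the definition of $\mathcal F$ in \cite{V}, each $t\in\mathcal F$ is a limit of numbers $\max_Xf$, where the $X$ are subhorseshoes with $d^u(X)\geq D_f(t)$. By upper semicontinuity, dimension concentrates at $t$.
\end{remark}

\subsection{Images of products of Cantor sets}\label{images}
Consider Cantor systems on intervals $I$ and $J$, with attractors $K_1$ and $K_2$, and put $K=K_1\times K_2$. Assume that the systems contain the linear maps $x\mapsto\lambda x$ and $y\mapsto\mu y$, respectively.

Let $\cT$ be the semigroup of maps $T=g\times h$, where $g$ and $h$ are finite, possibly empty, compositions from the two systems. Write
$$|T|=|g'(0)|,\qquad\tau(T)=h'(0)/g'(0).$$
Let $\Gamma$ be the closed subgroup of $\R^*=\R\setminus\{0\}$ generated by all the numbers $g'(0)$ and $h'(0)$. The \emph{slope} of a $C^1$ function $F$ at a point where $F_xF_y\neq0$ is $F_y/F_x$.

\begin{proposition}\label{formula}
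Let $0<d<\min\{1,HD(K)\}$. There is a closed $\Gamma$-invariant set $E\subset\R^*$ with $HD(E)=0$ and the following property. If $F\in C^1(I\times J)$ has, at some point of $K$, a slope that is not in $E$, then $HD(F(K))>d$. If $\Gamma$ is not discrete, then $E=\emptyset$.
\end{proposition}

The non-discrete case is a variant of the dimension formulas of Moreira \cite{M2}, Peres and Shmerkin \cite{PS}, and Hochman and Shmerkin \cite{HS}. The proof combines entropy averages as in \cite{HS}, a tree construction as in \cite{PS}, and Theorem \ref{orponen}. Small exceptional sets of directions were used to study nonlinear images of self-similar sets by B\'ar\'any \cite{Ba}.

The first lemma is a counting estimate whose tolerance $\delta$ does not depend on the scale $\delta^N$.

\begin{lemma}\label{count}
Let $0<d_1<\min\{1,HD(K)\}$ and let $\cS\subset\R$ be compact with $HD(\cS)>0$. There is $\delta\in(0,1)$ such that for every $N\geq1$ there is $s\in\cS$ with the following property. If $G\in C^1(I\times J)$ and $\|\nabla G-(1,s)\|_\infty\leq\delta$, then $G(K)$ meets at least $\delta^{-Nd_1}$ of the intervals $[i\delta^N,(i+1)\delta^N)$, $i\in\Z$.
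\end{lemma}

\begin{proof}
We may replace $K$ by a smaller product and assume $d_1<\sigma:=HD(K)\leq1$. To do so, pass to the $n$-th iterates of the systems and delete maps one at a time, always one with the shortest image. By bounded distortion each deletion changes the dimension by $O(1/n)$.

Let $m$ be the product of the Ahlfors regular probabilities on $K_1$ and $K_2$. Let $\nu$ be a Frostman probability of positive exponent on $\cS$, and put $p_s(x,y)=x+sy$. We take for $\delta$ a small power of $1/2$. Let $\cD_k$ be the partition of $\R$ into the intervals $[i\delta^k,(i+1)\delta^k)$. Let $\mathcal Q_k$ be a partition of $K$ into products of cylinders with both sides comparable to $\delta^k$.

For $Q\in\mathcal Q_k$ let $m_Q$ be the normalized restriction of $m$ to $Q$. After a translation and a dilation comparable to $\delta^{-k}$, it is supported in the unit ball and is Ahlfors regular with a uniform constant. Below, $H$ denotes Shannon entropy, and all constants are independent of $\delta$, $k$ and $Q$.

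Fix $d_1<d_2<d_3<\sigma$ and $\epsilon>0$ with $(1-\epsilon)d_2>d_1$. We claim that, for small $\delta$ and all $Q\in\mathcal Q_k$,
\begin{equation}\label{average}
\int H(p_sm_Q,\cD_{k+1})\,d\nu(s)\geq(1-\epsilon)d_2\log(1/\delta).
\end{equation}
Otherwise the integrand is less than $d_2\log(1/\delta)$ on a compact set of $\nu$-measure greater than $\epsilon$. Apply Theorem \ref{orponen} to the normalized restriction of $\nu$ to this set, identifying $s$ with the direction of $(1,s)$. We obtain $s$ in the set such that any family of intervals of $\cD_{k+1}$ of $p_sm_Q$-mass at least $\delta^\kappa$ has at least $c\delta^{-d_3}$ members. Fewer than $c\delta^{-d_3}$ intervals have mass greater than $\delta^{d_3}/c$, so their total mass is less than $\delta^\kappa$. Hence the integrand at $s$ is at least $(1-\delta^\kappa)\log(c\delta^{-d_3})$. For small $\delta$ this is a contradiction.

Now let $s\in\cS$ and $\|\nabla G-(1,s)\|_\infty\leq\delta$. On $Q\in\mathcal Q_k$ the oscillation of $G$ is $O(\delta^k)$ and that of $G-p_s$ is $O(\delta^{k+1})$. By the chain rule and the concavity of conditional entropy,
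\begin{align*}
H(Gm,\cD_N)&\geq\sum_{k=0}^{N-1}\sum_{Q\in\mathcal Q_k}m(Q)\,H(Gm_Q,\cD_{k+1}\mid\cD_k)\\
&\geq\sum_{k=0}^{N-1}\sum_{Q\in\mathcal Q_k}m(Q)\,\big(H(p_sm_Q,\cD_{k+1})-c'\big).
\end{align*}
The last expression does not depend on $G$. By \eqref{average}, its $\nu$-average is at least $Nd_1\log(1/\delta)$ once $\delta$ is small, independently of $N$. Choose $s$ where it is at least its average. The lemma follows, since entropy is at most the logarithm of the number of intervals met.
\end{proof}

Call $T=g\times h$ \emph{$\rho$-balanced} if $\|DT/g'(0)-\mathrm{Id}\|\leq\rho$ throughout $I\times J$. Choose even integers $n_i,m_i\to\infty$ with $\mu^{m_i}/\lambda^{n_i}\to1$, and let $O_i\in\cT$ be the map $(x,y)\mapsto(\lambda^{n_i}x,\mu^{m_i}y)$.

\begin{lemma}\label{steer}
The set $\tau(\cT)$ is dense in $\Gamma$. Given $\rho>0$ and $A>1$, there is a finite set $\cT_0\subset\cT$ such that, whenever $A^{-1}\leq|\tau(T)|\leq A$, the map $TT'$ is $\rho$-balanced for some $T'\in\cT_0$.
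\end{lemma}

\begin{proof}
All the derivatives are diagonal matrices. By bounded distortion, as $i\to\infty$,
\begin{equation}\label{product}
D(TO_iT_1O_i)(p)=DT(0)\,O_i\,DT_1(0)\,O_i\,(\mathrm{Id}+o(1)),
\end{equation}
uniformly in $T$, $T_1$ and $p$. So the closure of $\tau(\cT)$ in $\R^*$ is a semigroup. It contains $\mu$ and $1/\lambda$. For any of its elements $\gamma$ with $|\gamma|\neq1$, it thus contains some $\gamma'$ with $|\gamma'|$ on the other side of $1$. Suitable products $\gamma^{2a-1}\gamma'^{2b}$, with $a,b\geq1$, converge to $\gamma^{-1}$. Hence the closure is a group, and it equals $\Gamma$.

By compactness there are finitely many maps $T_1$ such that, for each $T$ as in the statement, one of them satisfies $|\tau(T)\tau(T_1)-1|<\rho/2$. By \eqref{product}, the maps $O_iT_1O_i$ with one large $i$ form the required set $\cT_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
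Call $F$ \emph{deficient} if $HD(F(K))\leq d$. Let $E$ be the closure in $\R^*$ of the set of slopes at the origin of deficient functions.

If $F$ is deficient, so is $F\circ T$ for every $T\in\cT$. If $F$ has slope $s$ at the origin, the slope of $F\circ O_iT$ at the origin tends to $s\tau(T)$. By Lemma \ref{steer}, $E$ is $\Gamma$-invariant. The slope of a deficient $F$ at $T(0)$ is $\tau(T)^{-1}$ times that of $F\circ T$ at the origin, so it lies in $E$. The points $T(0)$ are dense in $K$. Hence all slopes of deficient functions at points of $K$ lie in $E$.

It remains to prove that $HD(E)=0$. This also gives the last assertion, because a non-discrete $\Gamma$ contains $(0,\infty)$.

Suppose that $E$ contains a compact set $\cS$ of positive dimension. Fix $d<d_1<\min\{1,HD(K)\}$ and take $\delta$ from Lemma \ref{count}. Choose $\rho\in(0,1/2)$ so small that
$$\big\|\nabla\big(F\circ T/g'(0)\big)-(1,s)\big\|_\infty\leq\delta$$
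whenever $s\in\cS$, $\|\nabla F-(1,s)\|_\infty\leq\rho$ and $T=g\times h$ is $\rho$-balanced.

Let $N$ be large, put $r=\delta^N$, and take $s\in\cS$ from Lemma \ref{count}. Since $s\in E$, some deficient $F$ has slope within $\rho/2$ of $s$ at the origin. Replacing $F$ by a multiple of $F\circ O_i$ with $i$ large, we may assume that $\|\nabla F-(1,s)\|_\infty\leq\rho$.

We build a tree of $\rho$-balanced maps whose root is the identity. The constants $c_1$, $c_2$ and $A$ below do not depend on $N$, $s$ or $F$. Given a node $T=g\times h$, Lemma \ref{count} applies to $G=F\circ T/g'(0)$. The set $K$ is covered by rectangles $T_1(I\times J)$, $T_1\in\cT$, with both sides comparable to $r$, and their images under $G$ have diameter $O(r)$. We can therefore select $n=\lfloor c_1r^{-d_1}\rfloor$ such maps $T_1,\dots,T_n$ for which the sets $F(TT_j(I\times J))$ are at mutual distance at least $r|T|$.

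By bounded distortion, $A^{-1}\leq|\tau(TT_j)|\leq A$. Lemma \ref{steer} gives $\rho$-balanced maps $TT_jT_j'$ with $T_j'\in\cT_0$. These are the children of $T$. As $\cT_0$ is finite, $|TT_jT'_j|\geq c_2r|T|$.

Each infinite branch of the tree determines a point of $F(K)$. Two branches that separate at a node of depth $k$ give points at distance at least $r(c_2r)^k$. The mass distribution principle, applied to the uniform measure on branches, yields
$$HD(F(K))\geq\frac{\log\lfloor c_1r^{-d_1}\rfloor}{\log(1/(c_2r))}.$$
For large $N$ the right side exceeds $d$. This contradicts the deficiency of $F$.
\end{proof}

\begin{remark}\label{kaufman}
If $\cS$ is an interval and $\nu$ is normalized Lebesgue measure, \eqref{average} follows from the usual proof of Marstrand's theorem. After rescaling $Q$, the $\nu$-average of the sum of the squared masses of the intervals is at most a constant times
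$$\iint\min\{1,\delta/|p-q|\}\,dm_Q(p)\,dm_Q(q)=O(\delta^\sigma\log(1/\delta)),$$
and Jensen's inequality gives the entropy bound. Without Theorem \ref{orponen} we thus still obtain that $E$ is nowhere dense, and empty if $\Gamma$ is not discrete. This suffices for cases (b) and (c) below.
\end{remark}

\subsection{The spectrum near the maximum on a subhorseshoe}
From now on $\varphi$ is $C^2$. As in \cite{CMM,LMV,V}, we use the locally invariant $C^{1+\alpha}$ foliations that extend the stable and unstable laminations of $\Lambda$; see \cite{PT,PR}.

The functions without critical points on $\Lambda$ are open and dense in $C^r(S,\R)$, since the critical points of a Morse function can be moved off $\Lambda$. The residual set of case (b), defined in Step 3 below, is taken inside this set. In cases (a) and (c), $f$ automatically has no critical point on $\Lambda$.

\begin{proposition}\label{top}
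Assume one of the hypotheses of Theorem \ref{T3}. Let $X$ be an infinite subhorseshoe and $M=\max_Xf$. Then, for every $\epsilon>0$,
$$HD(\cL_f\cap(M-\epsilon,M])\geq\min\{1,d^s(X)+d^u(X)\}.$$
\end{proposition}

\begin{proof}
Fix a positive rational $d$ smaller than the right side. Steps 1 and 2 adapt a construction used in \cite{M1,MR,CMM}.

\smallskip
\emph{Step 1: large Cantor sets that avoid the maximum.}
View the points of $X$ as paths in $G_n(X)$, with $n$ odd and so large that $X=X^{(n)}$. A vertex is a central block and determines a rectangle, in which $X$ is a product in the foliation coordinates. For large $n$, one of the two partial derivatives of $f$ has no zero in that rectangle. Hence a point of $X$ with $f=M$ has an extremal unstable coordinate or an extremal stable coordinate among the points of $X$ in its rectangle.

The finitely many extremal unstable coordinates form a forward invariant set, and the extremal stable coordinates form a backward invariant set. So there is a finite list of eventually periodic one-sided paths such that every maximum point of $f|_X$ has its future or its past in the list. The graph has exponentially many paths of a given length. We can therefore choose a loop $c$, based at a vertex $v$, that occurs in no path of the list.

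Let $\Xi:I\times J\to S$ be foliation coordinates on the rectangle of $v$. Each loop $a$ at $v$, of length $|a|$, determines $C^{1+\alpha}$ embeddings $g_a:I\to I$ and $h_a:J\to J$ with
\begin{equation}\label{branch}
\varphi^{|a|}\big(\Xi(g_a(x),y)\big)=\Xi(x,h_a(y)).
\end{equation}
Thus $g_{ab}=g_a\circ g_b$ and $h_{ab}=h_b\circ h_a$. After $C^{1+\alpha}$ changes of the coordinates $x$ and $y$ (Koenigs linearization), $g_c(x)=\lambda x$ and $h_c(y)=\mu y$.

Let $\cB_N$ be the set of loops at $v$ of length $N|c|$ that begin with $c$, and let $\cB_N^*$ be the set of their finite concatenations. For large $N$, the families $\{g_a\}_{a\in\cB_N}$ and $\{h_a\}_{a\in\cB_N}$ are Cantor systems as in Section \ref{images}. Let $K=K_1\times K_2$ be the product of their attractors.

For $\sigma<d^u(X)$ the pressure of $-\sigma\chi^u$ on $X$ is positive, so $\sum_{a\in\cB_N}|g_a'(0)|^\sigma\to\infty$. The distortion bounds do not depend on $N$, hence $HD(K_1)\to d^u(X)$. Likewise $HD(K_2)\to d^s(X)$.

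Let $\Gamma_N$ be the closed group generated by $g_a'(0)$ and $h_a'(0)$, for $a\in\cB_N^*$. Suppose that $N_0$ divides $N$ and $a\in\cB_{N_0}^*$. For a suitable $i$, the loops $ac^i$ and $c^ia$ belong to $\cB_N^*$. So $\lambda^ig_a'(0)$ and $\mu^ih_a'(0)$ lie in $\Gamma_N$, as do $\lambda^N$ and $\mu^N$. Thus $\Gamma_N$ contains the $N$-th powers of all elements of $\Gamma_{N_0}$, and it is non-discrete if $\Gamma_{N_0}$ is. We can therefore fix a large $N$ with $HD(K)>d$ such that
\begin{equation}\label{dichotomy}
\text{either }\Gamma_N\text{ is not discrete, or }\Gamma_{N'}\text{ is discrete for every }N'.
\end{equation}

Let $Y\subset X$ be the transitive compact invariant set formed by the orbits of the bi-infinite concatenations of $\cB_N$. The loop $c$ occurs in the past and in the future of each of its points. Therefore $\max_Yf<M$.

\smallskip
\emph{Step 2: an image of $K$ inside the spectrum.}
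Choose $M'$ with $\max\{M-\epsilon,\max_Yf\}<M'<M$. Let $W_0$ be a loop at $v$, of length divisible by $N|c|$, that contains a long central piece of the path of a maximum point of $f|_X$.

For $(x,y)\in K$, the path of $\zeta=\Xi(g_{W_0}(x),y)$ consists of $W_0$ with loops of $\cB_N$ on both sides. If the central piece is long enough, then
$$\mathfrak m(\zeta):=\sup_{j\in\Z}f(\varphi^j\zeta)\in(M',M].$$
The union of $Y$ and the orbit of $\zeta$ is compact. It is chain transitive, since each of its graphs is obtained from that of $Y$ by adding a path with both ends in it. By Theorem \ref{T1}, $\mathfrak m(\zeta)\in\cL_f$.

For large $|j|$, uniformly in $(x,y)$, the point $\varphi^j\zeta$ is close to $Y$ and $f(\varphi^j\zeta)<M'$. So $K$ is a finite union of closed sets $\{\mathfrak m(\zeta)=f(\varphi^j\zeta)\}$. One of them has interior in $K$, and so contains $g_a(K_1)\times h_b(K_2)$ for some $a,b\in\cB_N^*$. We may take $b$ as long as we wish. Put $W=bW_0a$. By \eqref{branch} there is $j\geq0$ such that, with
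$$\zeta(x,y)=\Xi(g_W(x),y),\qquad z=\varphi^j\circ\zeta,\qquad F=f\circ z,$$
we have $F(K)\subset\cL_f\cap(M-\epsilon,M]$.

The function $F$ is $C^1$ on $I\times J$. At points of $K$, its derivatives $F_x$ and $F_y$ are nonzero multiples of $f_u\circ z$ and $f_s\circ z$. Let $E$ be given by Proposition \ref{formula}. It suffices to find a point of $K$ where $F$ has a slope outside $E$.

\smallskip
\emph{Step 3: cases \textup{(b)} and \textup{(c)}.}
For fixed data $(X,n,c,N,W,j,d)$, the set $E$ is closed, nowhere dense and independent of $f$. The numbers $F_x(0)$ and $F_y(0)$ are linearly independent continuous functionals of $f$. So the functions $f$ for which $F$ has a slope outside $E$ at the origin are open and dense in $C^r(S,\R)$. There are countably many possible data. The intersection of the corresponding sets is the residual set of case (b).

In case (c), $F_xF_y\neq0$ on $K$. For $a\in\cB_N$, the group $\Gamma_N$ contains $\lim_{i}g'_{a^{i+1}}(0)/g'_{a^i}(0)$, which is the derivative of $g_a$ at its fixed point. As $N$ is large, two loops of $\cB_N$ represent distinct periodic orbits. By Lemma \ref{generic}, $\Gamma_N$ is not discrete. Hence $E=\emptyset$.

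\smallskip
\emph{Step 4: case \textup{(a)}.}
Suppose that $f_u\circ z$ vanished on a nonempty open subset of $K$. Since $K_1$ and $K_2$ are perfect, $df_u$ would vanish at the corresponding points, and so would $\Omega_f$. The same holds for $f_s$. Hence there is $p_0=(x_0,y_0)\in K$ such that $f_uf_s\neq0$ at $z_0=z(p_0)$. If $\Gamma_N$ is not discrete, then $E=\emptyset$ and we are done.

Otherwise put $N'=|W|/|c|$, which is a multiple of $N$. By \eqref{dichotomy}, $\Delta=\log|\Gamma_{N'}|$ is a discrete subgroup of $\R$. We write $\equiv$ for congruence modulo $\Delta$. For $u\in\cB_{N'}$ and $a\in\cB_{N'}^*$,
$$g_u'(g_a(0))=g_{ua}'(0)/g_a'(0)\in\Gamma_{N'}.$$
By continuity $\log|g_u'|\equiv0$ on the attractor of $\{g_u\}_{u\in\cB_{N'}}$, and the same holds for the maps $h_u$.

Let $Z$ be the set of points in the rectangle of $v$ whose past and future are concatenations of $\cB_{N'}$. It is invariant under $\varphi^{|W|}$. It contains $\zeta(K)$, because $W\in\cB_{N'}$. Let $\beta=\log(\|\partial_x\Xi\|/\|\partial_y\Xi\|)$, viewed as a continuous function on the rectangle. Differentiating \eqref{branch} in $x$ and in $y$ gives
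\begin{equation}\label{cohom}
S_{|W|}\chi\equiv\beta\circ\varphi^{|W|}-\beta\quad\text{on }Z.
\end{equation}
By the chain rule, at the points of $K$ near $p_0$,
\begin{equation}\label{slope}
\log|F_y/F_x|\equiv\log|f_s/f_u|\circ z-(\beta+S_j\chi)\circ\zeta .
\end{equation}

Suppose first that $\Omega_f(e^u)\neq0$ at $z_0$. For $x\in K_1$, the points $\zeta(x,y_0)$ and $\zeta(p_0)$ are backward asymptotic. Iterate \eqref{cohom} backwards, subtract, and use that $\Delta$ is closed. This gives
$$(\beta+S_j\chi)(\zeta(x,y_0))-(\beta+S_j\chi)(\zeta(p_0))\equiv B(x),$$
where
$$B(x)=\sum_{i\geq1}\big[\chi(\varphi^{-i}z(x,y_0))-\chi(\varphi^{-i}z_0)\big].$$
The curve $x\mapsto z(x,y_0)$ lies in the unstable manifold of $z_0$. So $B$ is a $C^1$ function of $x\in I$ near $x_0$, with $B'(x_0)=\vartheta(\partial_xz)$. The function
$$\Phi(x)=\log|f_s/f_u|(z(x,y_0))-B(x)$$
is therefore $C^1$ near $x_0$, and by \eqref{Omega}
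$$\Phi'(x_0)=\frac{\Omega_f(\partial_xz(p_0))}{(f_uf_s)(z_0)}\neq0 .$$
Hence $\Phi$ maps every small neighbourhood of $x_0$ in $K_1$ onto a set of positive dimension. By \eqref{slope}, $\log|F_y/F_x|(x,y_0)-\Phi(x)$ takes only countably many values there. So the slopes of $F$ on $K$ form a set of positive dimension, which cannot be contained in $E$.

If instead $\Omega_f(e^s)\neq0$ at $z_0$, fix $x_0$, vary $y\in K_2$ and iterate \eqref{cohom} forwards. The same argument applies with
$$B(y)=-\sum_{i\geq0}\big[\chi(\varphi^{i}z(x_0,y))-\chi(\varphi^{i}z_0)\big],$$
whose derivative at $y_0$ is $\vartheta(\partial_yz)$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Fix $t\in\cL_f$, and let $\sigma=\max_{C\in\cC_t}(d^s(C)+d^u(C))$. The maximum exists by compactness and Lemma \ref{bowen}.

\smallskip
\emph{Upper bound.}
The set $\cL_f\cap[t-1/n,t+1/n]$ is covered by the finitely many sets $f(C^{(n)})$ with $C\in\cC$ and $|\max_Cf-t|\leq1/n$. A subhorseshoe has dimension $d^s+d^u$, and $f$ is Lipschitz. So one of these sets $C$, say $C_n$, satisfies
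$$L^{\loc}_f(t)\leq d^s(C_n^{(n)})+d^u(C_n^{(n)}).$$
A subsequence of $C_n^{(n)}$ converges to an element of $\cC_t$. By upper semicontinuity, $L_f^{\loc}(t)\leq\min\{1,\sigma\}$.

\smallskip
\emph{Lower bound.}
We may assume $\sigma>0$. Let $C\in\cC_t$ attain $\sigma$. The sets $C^{(n)}$ are infinite subhorseshoes containing $C$, and $\max_{C^{(n)}}f\to t$. Proposition \ref{top} gives $L_f^{\loc}(t)\geq\min\{1,\sigma\}$.

This proves \eqref{local}. In the conservative case $d^s=d^u$, and \eqref{localcons} follows from \eqref{level}.

\smallskip
\emph{Openness and density.}
Condition (a) is clearly $C^2$-open. For density we may start from a smooth $f$ without critical points on $\Lambda$. In a chart,
\begin{equation}\label{hessian}
\Omega_f=D^2f(\,\cdot\,,\xi)+(\text{terms depending only on }Df),
\end{equation}
where $\xi=f_ue^s-f_se^u\neq0$. The map $A\mapsto A(\cdot,\xi)$ from symmetric bilinear forms to covectors is onto.

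Consider first the $C^2$ topology, and fix $\epsilon>0$. For small $\theta$, bounded distortion gives a partition of $\Lambda$ into sets $Q$ of diameter at most $\theta$ and mutual distances at least $c\theta$, with $c$ independent of $\theta$. Choose $z_Q\in Q$ and cutoff functions $\phi_Q$ that equal one near $Q$, have disjoint supports of diameter $O(\theta)$, and have $i$-th derivatives $O(\theta^{-i})$.

Let $q_Q$ be a quadratic form of norm at most $\epsilon$ in a chart centred at $z_Q$. Then $q=\sum\phi_Qq_Q$ has $C^2$ norm $O(\epsilon)$ and $C^1$ norm $O(\epsilon\theta)$. On $Q$, uniformly as $\theta\to0$,
$$\Omega_{f+q}=\Omega_f(z_Q)+D^2q_Q(\,\cdot\,,\xi(z_Q))+o(1).$$
We can choose $q_Q$ so that the sum of the first two terms has norm at least $c'\epsilon$, with $c'>0$ independent of $\theta$ and $Q$. For small $\theta$, the function $f+q$ satisfies (a).

Now let $\varphi$ be conservative and $C^3$, and fix $\alpha<1$. Area preservation gives the bunching condition of the $C^r$-section theorem for $r=1+\alpha$. So $e^u$ and $e^s$, and with them $\chi$, may be taken of class $C^{1+\alpha}$ \cite{HPS,Ha}.

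We check that $\vartheta$ is $\alpha$-H\"older. Let $z,z'\in\Lambda$ be at distance $\theta$, and put $J_i=\|D\varphi^{-i}e^u_z\|$. As long as $J_i$ exceeds a large multiple of $\theta$, area preservation and bounded distortion show that $\varphi^{-i}z$ and $\varphi^{-i}z'$ are at distance $O(\theta/J_i)$. The $i$-th terms of the series for $\vartheta(e^u)$ at $z$ and $z'$ then differ by $O(J_i(\theta/J_i)^\alpha)$. These differences sum to $O(\theta^\alpha)$, and the remaining terms contribute $O(\theta)$. The case of $e^s$ is symmetric. Thus $\Omega_g$ is $\alpha$-H\"older for every smooth $g$.

Let $V$ be a small ball around zero in a finite-dimensional space of smooth functions that realizes every $2$-jet at every point of $\Lambda$. By \eqref{hessian}, the maps $q\mapsto\Omega_{f+q}(z)$ are submersions on $V$, uniformly in $z\in\Lambda$. So the set of $q\in V$ with $\|\Omega_{f+q}(z)\|\leq\epsilon$ has measure $O(\epsilon^2)$.

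The box dimension of $\Lambda$ is less than some $b<2$ \cite[Chapter 4]{PT}. Covering $\Lambda$ by $O(\theta^{-b})$ balls of radius $\theta$, we see that the set of $q\in V$ for which $\Omega_{f+q}$ has a zero on $\Lambda$ has measure $O(\theta^{2\alpha-b})$. Taking $\alpha>b/2$ and letting $\theta\to0$ shows that this set is null. Hence (a) is $C^r$-dense for every $r\geq2$.\qed

\subsection{Examples}\label{examples}
The first example shows that Theorem \ref{T3} needs a hypothesis. Take an affine area-preserving horseshoe $\Lambda=K_0\times K_0$, where $K_0$ is the set of numbers in $[0,1]$ with digits $0$ and $3$ in base $4$. Let $f=x+y$ near $\Lambda$. Then $f\in\mathcal R^\infty$ and $\Omega_f=0$. At $t=\max_\Lambda f$, formula \eqref{level} gives $HD(k_f^{-1}(t))=1/2$. But $\cL_f\subset K_0+K_0$, which has dimension $\log3/\log4<1$. So \eqref{localcons} fails.

Next take an affine area-preserving horseshoe with expansion $\lambda>p+q$, conjugate to the full shift on $A\sqcup B$, where $|A|=p\geq|B|=q\geq2$. Let $f$ be a small perturbation of the function that equals $0$ if $x_0,x_1\in A$, equals $1$ if $x_0,x_1\in B$, and equals $2$ otherwise. We choose $f$ satisfying (a). Then $D_f=\log p/\log\lambda$ on $[1/2,3/2]$. At the point $t_0=\max_{B^\Z}f$, which is close to $1$, we have $HD(k_f^{-1}(t_0))=\log q/\log\lambda$.
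\begin{itemize}
\item If $p=q$, dimension concentrates inside a plateau. So the exceptional points of Theorem \ref{T2} do occur.
\item If $(p,q,\lambda)=(4,3,8)$, dimension does not concentrate at $t_0$, and yet $L^{\loc}_f(t_0)=L_f(t_0)=1$. So, when $HD(\Lambda)>1$, failure of concentration no longer implies the strict inequality $L_f^{\loc}<L_f$ of \cite{V}.
\end{itemize}

\section{Theorems \ref{T1} and \ref{T3} for the classical Lagrange spectrum}\label{classical}
For $N\geq4$, let $\Lambda(N)$ be the set of pairs
$$(x,y)=([0;a_1,a_2,\dots],[a_0;a_{-1},a_{-2},\dots]),\qquad1\leq a_i\leq N.$$
It is a horseshoe of a smooth conservative diffeomorphism, given near $\Lambda(N)$ by $\varphi(x,y)=(1/x-a_1,\,a_1+1/y)$; see \cite{LM,MV}. Let $f(x,y)=x+y$.

\begin{theorem}\label{T4}
For every $t\in\cL$,
$$L^{\loc}(t)=\min\{1,2HD(k^{-1}(t))\}.$$
Moreover, $HD(k^{-1}(T))=\sup_{t\in T}HD(k^{-1}(t))$ for every nonempty $T\subset\R$, and $HD(k^{-1}(t))=D(t)$ whenever $D$ is not constant on any neighbourhood of $t$.
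\end{theorem}

\begin{proof}
If $k(\alpha)<N$, the partial quotients of $\alpha$ are eventually at most $N$. By Perron's formula, $\cL$ and the spectrum $\cL_f$ of $\Lambda(N)$ agree on $(-\infty,N)$. Changing finitely many partial quotients is a M\"obius transformation, so $HD(k^{-1}(T))=HD(k_f^{-1}(T))$ for every $T\subset(-\infty,N)$. Since $N$ is arbitrary, the theorem follows from Theorems \ref{T1} and \ref{T3} once we check condition (a).

Use the Euclidean metric, with $e^u=\partial_x$ and $e^s=\partial_y$. Then $f_u=f_s=1$, so $\Omega_f=-\vartheta$. The functions $\chi^s\circ\varphi^{-i}$ are locally independent of $x$. Also
$$\sum_{i=1}^m\chi^u(\varphi^{-i}(x,y))=2\log(q_m+q_{m-1}x),$$
where $q_{m-1},q_m$ are the denominators of the last two convergents of $[0;a_{1-m},\dots,a_0]$. Since $q_m/q_{m-1}=[a_0;a_{-1},\dots,a_{1-m}]\to y$, differentiation in $x$ gives
$$\Omega_f(\partial_x)=-\frac{2}{x+y}\neq0.$$
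This proves (a), and the theorem.
\end{proof}

\begin{remark}\label{mobius}
Theorem \ref{T4} does not depend on Theorem \ref{orponen}, because here the groups in the proof of Proposition \ref{top} are not discrete. Indeed, the linearizing coordinate of $g_c$ is a M\"obius map. In the discrete case each $g_u'$ would take finitely many values on an infinite set, so $g_u$ would be affine in this coordinate. Then $g_u$ would fix the repelling fixed point of $g_c$. Being an integral M\"obius map, it would also fix the Galois conjugate of that point, which is the attracting fixed point of $g_c$. This is impossible, since the intervals $g_u(I)$ are disjoint.
\end{remark}

\begin{corollary}
The function $L^{\loc}$ is non-decreasing on $\cL'$ if and only if
$$HD(k^{-1}(t))\geq\min\{D(t),1/2\}\quad\text{for every }t\in\cL'.$$
\end{corollary}

\begin{proof}
It is shown in \cite[Section 2.2]{EJM} that $L^{\loc}$ is non-decreasing on $\cL'$ if and only if $L^{\loc}=L$ there. Now compare Theorem \ref{T4} with \eqref{moreira}, using $HD(k^{-1}(t))\leq D(t)$.
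\end{proof}

\end{document}
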